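\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\RM}{\mathbb{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\skw}{\operatorname{skw}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title[Symmetric tensor elements of minimal degree]
{Symmetric tensor elements of minimal degree on arbitrary tetrahedral meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study conforming approximations of the symmetric stress in the
Hellinger--Reissner formulation of three-dimensional elasticity, with
discontinuous displacements of degree $k\ge1$. We prove that stresses of
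degree $\max(k+1,3)$ give a stable method, with stress error of order $k+2$,
on every shape regular family of tetrahedral meshes. Cubic stresses were
previously known to suffice only on split meshes or under further conditions
on the mesh. The stability constant is also shown to be independent of $k$.
The degree is the least possible: on the standard triangulation of a cube,
no space of conforming quadratic stresses gives third order convergence.
The stability proof rests on the combinatorial lemma from Cauchy's rigidity
theorem, applied at each vertex of the mesh. It extends to all dimensions
$d\ge3$, with stresses of degree $\max(k+1,d)$.
\end{abstract}

\maketitle

\section{Introduction}

Vector fields with square-integrable divergence can be discretized by
piecewise polynomials of any positive degree on any simplicial mesh. For the
space $H(\div,\Omega;\Sym)$ of symmetric matrix fields with square-integrable
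divergence, in which the stress of an elastic body is sought, low degrees are
much harder to reach. Following the planar elements of Arnold and Winther
\cite{AW} and a first tetrahedral element of Adams and Cockburn \cite{AC},
Arnold, Awanou, and Winther \cite{AAW} found for each $k\ge1$ a subspace of
$H(\div,\Omega;\Sym)$ which is stable in combination with discontinuous
displacements of degree $k$, on all shape regular tetrahedral meshes, and for
which the stress converges in $L^2$ with order $k+2$. Their stresses have
degree $k+3$. In this paper we determine the least degree for which such a
theorem is true, and we show that the stability is uniform in $k$.

Hu and Zhang \cite{HZ} lowered the degree to $k+1$ for $k\ge3$, and Hu
\cite{Hu} did the same in $d$ dimensions for $k\ge d$. The lower order
elements of \cite{HZlow,HZZZ} have fewer degrees of freedom, but still
contain face bubbles of degree $d+1$. Thus, as far as we know, all conforming
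polynomial elements proved stable on general tetrahedral meshes involve
quartics. Smaller degrees are available when the tetrahedra are split in a
prescribed way; see \cite{CH,GGGN,GWX,GGL,GH,HMS2}. In particular, Gong, Wu,
and Xu \cite{GWX} considered the space of all conforming stresses of degree
$k+1$, and obtained stability for $k<3$ on special meshes. The work closest to
ours is that of Hu, Ma, and Sun \cite{HMS}. They constructed a cubic stress
element from piecewise constant symmetric matrix fields on the patches around
the edges, and proved it stable with quadratic displacements under additional
conditions on the mesh. We use the same edge fields, and show that no
condition beyond shape regularity is needed. Stability uniformly in the degree
was proved for the planar Hu--Zhang elements by Aznaran, Hu, and Parker
\cite{AHP}. We know of no such result in three dimensions.

To describe the results, let $\Omega\subset\R^3$ be a bounded Lipschitz
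polyhedron. The stress $S\in H(\div,\Omega;\Sym)$ and displacement
$u\in L^2(\Omega;\R^3)$ of a clamped body under a load $F$ satisfy
\[
(AS,T)+(\div T,u)+(\div S,v)=(F,v)
\]
for all $(T,v)$ in the same spaces. Here $(\cdot,\cdot)$ is the $L^2$ inner
product, and the compliance tensor $A$ is symmetric, bounded, and uniformly
positive definite. Given subspaces $\Sigma_h$ and $V_h$, the mixed method
seeks $(S_h,u_h)\in\Sigma_h\times V_h$ with
\begin{equation}\label{system}
(AS_h,T)+(\div T,u_h)+(\div S_h,v)=(F,v),\qquad (T,v)\in\Sigma_h\times V_h.
\end{equation}
For $V_h$ we take all piecewise polynomial vector fields of degree at most
$k$, and for $\Sigma_h$ all fields in $H(\div,\Omega;\Sym)$ which are
piecewise of degree at most $\max(k+1,3)$ and have divergence in $V_h$.
We prove the following.
\begin{itemize}
\item For every $k\ge1$ this pair is stable and converges with the same orders
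as the pair in \cite{AAW}. The inf-sup constant is bounded below in terms of
the shape regularity of the mesh and the diameter of $\Omega$ alone
(Theorems~\ref{thm:cubic} and~\ref{thm:main}).
\item For no $k\ge1$ can the degree $\max(k+1,3)$ be lowered. This is clear
for $k\ge2$. For $k=1$ we exhibit a smooth solution, and uniform meshes, for
which every conforming quadratic stress space gives an error of at least
$ch^2$ (Theorem~\ref{thm:quadratic}).
\end{itemize}
The argument also shows that the tetrahedral families of \cite{AAW} and
\cite{HZ} are themselves stable uniformly in the degree.

The reduction in degree has a price. Like those of \cite{GWX}, our spaces are
defined by conformity, and not by a fixed set of degrees of freedom on each
tetrahedron. They may be implemented by hybridization, as described there.
We treat only the clamped problem, which is the one considered in \cite{AAW}.
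We also leave open whether quadratic stresses, although they lose an order of
accuracy, satisfy an inf-sup condition on general meshes.

Section~\ref{sec:prelim} reduces the analysis to the construction of one
operator. That operator is given for cubic stresses in
Section~\ref{sec:cubic} and for all degrees in Section~\ref{sec:higher}.
It is assembled from two local operators, whose construction we postpone.
The first, on a tetrahedron, is obtained in Section~\ref{sec:bubble}.
The second, associated with a face, is obtained in Section~\ref{sec:jumps}
after some preparation in Section~\ref{sec:edge}. The lower bound for
quadratics is proved in Section~\ref{sec:quadratic}, and the final section
treats higher dimensions.

\section{Notation and preliminaries}\label{sec:prelim}

We write $\Sym$ for the symmetric $3\times3$ matrices, a prime for the
transpose, and $\sym$ and $\skw$ for the symmetric and skew parts of a matrix.
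The divergence acts on rows. The kernel of $\eps=\sym\grad$ is the space $\RM$
of infinitesimal rigid motions. The polynomials of degree at most $k$ on $K$
with values in $X$ form the space $\P_k(K;X)$. The norm and seminorm of $H^m$
are $\|\cdot\|_m$ and $|\cdot|_m$, with a second subscript when the domain is
not $\Omega$, and $\|T\|_{\div}^2=\|T\|_0^2+\|\div T\|_0^2$.

Let $\T_h$ be a conforming triangulation of $\Omega$ by tetrahedra of diameter
at most $h$. A simplex $g$ of the mesh has diameter $h_g$ and measure $|g|$,
and its \emph{star} is the union of the tetrahedra which contain it. The
\emph{shape constant} of $\T_h$ is the largest ratio of the diameter of a
tetrahedron to its inradius. The letters $c$ and $C$ stand for positive
constants which depend only on upper bounds for the shape constant and the
diameter of $\Omega$ and, in error estimates, on the bounds for $A$.
They never depend on $k$. We recall that the number of tetrahedra at a vertex
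is at most $C$, that these tetrahedra have comparable diameters, and that all
dihedral angles and all angles of faces lie in an interval
$[\theta_*,\pi-\theta_*]$, with $\theta_*>0$ determined by the shape constant.

For a vertex $a$, let $\lambda_a$ be the continuous piecewise linear function
which is $1$ at $a$ and $0$ at the other vertices. On a face $f$ with vertices
$a_1,a_2,a_3$,
\begin{equation}\label{monomial}
\int_f\lambda_{a_1}^i\lambda_{a_2}^j\lambda_{a_3}^l
=\frac{2\,i!\,j!\,l!}{(i+j+l+2)!}\,|f|.
\end{equation}

Let $\RM_h$ be the space of piecewise rigid motions, with no continuity
imposed. Since $k\ge1$ we have $\RM_h\subset V_h$. The $L^2$ projections onto
these two spaces are $\Pi_h^\RM$ and $\Pi_h^V$. Give each face $f$ a unit
normal $n_f$, and let $[v]_f$ be the trace of $v$ from the side out of which
$n_f$ points, minus the trace from the other side, with $v$ extended by zero
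outside $\Omega$. If $T\in H(\div,\Omega;\Sym)$ is piecewise in $H^1$,
integration by parts gives
\begin{equation}\label{parts}
(\div T,v)=\sum_f\int_f Tn_f\cdot[v]_f,\qquad v\in\RM_h.
\end{equation}
The sum includes the boundary faces, and its terms do not depend on the choice
of the normals.

Finally, let $L_h$ be the space of continuous symmetric matrix fields which are
piecewise of degree at most $k+1$, and set
\[
\|T\|_{1,h}^2=\|T\|_0^2+\sum_{K\in\T_h}h_K^2|T|_{1,K}^2 .
\]
We shall construct a linear operator $\Pi_h^0:H^1(\Omega;\Sym)\to\Sigma_h$
such that
\begin{equation}\label{fortin}
\div\Pi_h^0T=\Pi_h^V\div T,\qquad \|\Pi_h^0T\|_0\le C\|T\|_{1,h}.
\end{equation}
The consequences are standard, but we derive them in order to see that the
constants are independent of $k$.

\begin{lemma}\label{lem:abstract}
Let $\Sigma_h$ be a finite dimensional space with
$L_h\subset\Sigma_h\subset H(\div,\Omega;\Sym)$ and $\div\Sigma_h\subset V_h$,
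which admits an operator satisfying \eqref{fortin}. Then
\begin{equation}\label{infsup}
\text{each $v\in V_h$ equals $\div T$ for some $T\in\Sigma_h$ with
$\|T\|_{\div}\le C\|v\|_0$.}
\end{equation}
The system \eqref{system} has a unique solution, $\div S_h=\Pi_h^V\div S$, and
\begin{equation}\label{quasi}
\|S-S_h\|_{\div}+\|u-u_h\|_0
\le C\inf_{(T,v)\in\Sigma_h\times V_h}\bigl(\|S-T\|_{\div}+\|u-v\|_0\bigr).
\end{equation}
If $S\in H^1(\Omega;\Sym)$, then also
\begin{equation}\label{best}
\|S-S_h\|_0+\|\Pi_h^Vu-u_h\|_0\le C\inf_{R\in L_h}\|S-R\|_{1,h}.
\end{equation}
\end{lemma}

\begin{proof}
Extend $v\in V_h$ by zero to a ball containing $\Omega$, and solve
$\div\eps(w)=v$ in the ball with $w=0$ on its boundary. By elliptic regularity
$\|\eps(w)\|_1\le C\|v\|_0$, so $T=\Pi_h^0\eps(w)$ gives \eqref{infsup}. Since
$\div\Sigma_h\subset V_h$, the form $(A\,\cdot,\cdot)$ is coercive in
$\|\cdot\|_{\div}$ on the discrete kernel. Brezzi's theorem \cite{BBF} then
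gives unique solvability and \eqref{quasi}, and \eqref{system} shows that
$\div S_h=\Pi_h^V\div S$.

For $R\in L_h$ the field $R+\Pi_h^0(S-R)$ has the same divergence as $S_h$.
Since $(A(S-S_h),T)=0$ for all divergence-free $T\in\Sigma_h$, it follows that
\[
\|S-S_h\|_0\le C\|S-R-\Pi_h^0(S-R)\|_0\le C\|S-R\|_{1,h}.
\]
Applying \eqref{infsup} to $v=\Pi_h^Vu-u_h$, we get
$\|v\|_0^2=-(A(S-S_h),T)\le C\|S-S_h\|_0\|v\|_0$.
\end{proof}

\section{The cubic elements}\label{sec:cubic}

Let $k=1$ or $2$. On a tetrahedron $K$ we take
\[
\Sigma_K=\{\,T\in\P_3(K;\Sym)\mid \div T\in\P_k(K;\R^3)\,\},
\]
and we let $\Sigma_h$ consist of the fields in $H(\div,\Omega;\Sym)$ which
belong to $\Sigma_K$ on each $K$. The dimension of $\Sigma_K$ is $102$ for
$k=1$ and $120$ for $k=2$. The corresponding numbers in \cite{AAW} are $162$
and $261$.

As in \cite{Hu,HZ}, we treat the rigid motions and their orthogonal complement
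separately. For the complement, Theorem~\ref{thm:bubble} below supplies, for
every $k\ge1$, a linear operator $D_h^k$ defined on
$\{\,v\in V_h\mid v\perp\RM_h\,\}$. It acts elementwise, and $D_h^kv$ is a
symmetric field of degree at most $k+1$ on each $K$, with zero normal trace on
$\partial K$, such that
\begin{equation}\label{D}
\div D_h^kv=v,\qquad \|D_h^kv\|_{0,K}\le Ch_K\|v\|_{0,K}.
\end{equation}

The rigid motions are the source of the quartics in earlier work. By
\eqref{parts} one has to match certain linear moments of $Tn_f$ on each face,
and the usual device is the cubic face bubble times a linear function.
We shall instead use cubic fields with a larger support. Let $\omega_f$ be the
union of the stars of the three vertices of $f$. Theorem~\ref{thm:lift} below
supplies a linear operator $E_f$ which takes $g\in L^2(f;\R^3)$ to a piecewise
cubic field in $H(\div,\Omega;\Sym)$, supported in $\omega_f$, such that
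\begin{equation}\label{E}
\begin{gathered}
\div E_fg\in\RM_h,\qquad \|E_fg\|_0\le Ch_f^{1/2}\|g\|_{0,f},\\
(\div E_fg,v)=\int_fg\cdot[v]_f,\qquad v\in\RM_h.
\end{gathered}
\end{equation}

For $T\in H^1(\Omega;\Sym)$ put $E_hT=\sum_fE_f(Tn_f)$. From \eqref{parts} and
\eqref{E} we have $\div E_hT=\Pi_h^\RM\div T$. The sets $\omega_f$ have bounded
overlap, so the scaled trace inequality gives
\[
\|E_hT\|_0^2\le C\sum_fh_f\|T\|_{0,f}^2\le C\|T\|_{1,h}^2 .
\]
Now define
\begin{equation}\label{Pi0}
\Pi_h^0T=E_hT+D_h^k(\Pi_h^V-\Pi_h^\RM)\div T .
\end{equation}
Both terms belong to $\Sigma_h$, and the divergence of their sum is
$\Pi_h^V\div T$. Since $\Pi_h^V-\Pi_h^\RM$ is an orthogonal projection on each
$K$, the second term has norm at most $Ch_K|T|_{1,K}$ in $L^2(K)$. Hence
\eqref{fortin} holds, and Lemma~\ref{lem:abstract} applies.

To obtain rates, take for $R$ in \eqref{best} the Scott--Zhang interpolant
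\cite{SZ} of degree $\max(m-1,1)$. It lies in $L_h$ if $m\le k+2$, and it
satisfies $\|S-R\|_{1,h}\le C_mh^m\|S\|_m$ for $m\ge1$. Comparison with
piecewise polynomials of degree $m-1$ likewise gives
$\|v-\Pi_h^Vv\|_0\le C_mh^m\|v\|_m$ for $0\le m\le k+1$. Here and below $m$ is
an integer and $C_m$ is a constant which may depend on $m$ as well. We arrive
at the following theorem.

\begin{theorem}\label{thm:cubic}
Let $k=1$ or $2$, and let $\T_h$ be any conforming tetrahedral mesh of
$\Omega$. The cubic space $\Sigma_h$ satisfies \eqref{infsup}, the system
\eqref{system} has a unique solution, and
\begin{equation}\label{rates}
\begin{aligned}
\|S-S_h\|_0&\le C_mh^m\|S\|_m, && 1\le m\le k+2,\\
\|\div(S-S_h)\|_0&\le C_mh^m\|\div S\|_m, && 0\le m\le k+1,\\
\|u-u_h\|_0&\le C_mh^m(\|u\|_m+\|S\|_m), && 1\le m\le k+1.
\end{aligned}
\end{equation}
The constants depend on the mesh only through its shape constant.
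\end{theorem}

\emph{Remark.} The fields $E_fg$ and $D_h^kv$ constructed below vanish at all
vertices. The theorem, and Theorem~\ref{thm:main} as well, therefore remains
true if the stresses are required to be continuous at the vertices.

\section{Elements of arbitrary degree}\label{sec:higher}

For any $k\ge1$ let $p=\max(k+1,3)$ and
\begin{equation}\label{Sigma}
\Sigma_h=\{\,T\in H(\div,\Omega;\Sym)\mid
T|_K\in\P_p(K;\Sym)\text{ for }K\in\T_h,\ \div T\in V_h\,\}.
\end{equation}
Formula \eqref{Pi0} again defines an operator into $\Sigma_h$. Its first term
does not involve $k$, and the constant in \eqref{D} is independent of $k$.
The argument of the last section thus proves our main result.

\begin{theorem}\label{thm:main}
Let $k\ge1$, let $\T_h$ be any conforming tetrahedral mesh of $\Omega$, and
define $\Sigma_h$ by \eqref{Sigma}. Then $\div\Sigma_h=V_h$ and
\[
\inf_{0\ne v\in V_h}\ \sup_{0\ne T\in\Sigma_h}
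\frac{(\div T,v)}{\|T\|_{\div}\|v\|_0}\ge c,
\]
where $c>0$ depends only on the shape constant and the diameter of $\Omega$.
The system \eqref{system} has a unique solution, and \eqref{quasi},
\eqref{best}, and \eqref{rates} hold with constants independent of $h$ and $k$.
\end{theorem}

\emph{Remark.} In each of the families of \cite{AAW} and \cite{HZ}, the stress
space paired with $V_h$ contains the lowest order stress space of that family
and the range of $D_h^k$. Given $v\in V_h$, we may lift $\Pi_h^\RM v$ to the
lowest order space and add $D_h^k(v-\Pi_h^\RM v)$. So the inf-sup constants of
the whole family are bounded below, independently of $k$, in terms of that of
its first member and the constant in \eqref{D}.

\section{Inverting the divergence on a single tetrahedron}\label{sec:bubble}

Hu and Zhang \cite{Hu,HZ} showed that the divergence maps the symmetric fields
of degree $k+1$ with zero normal trace onto the orthogonal complement of $\RM$
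in $\P_k(K;\R^3)$. We need a right inverse whose norm does not grow with $k$.
We start from a known right inverse which does not preserve polynomials
(see, e.g., \cite{AH}), and recall its construction by the classical
symmetrization of Belinfante. Let $\hat K$ be a fixed reference tetrahedron.

\begin{lemma}\label{lem:H10}
There is a bounded linear map $v\mapsto W$ from
$\{\,v\in L^2(\hat K;\R^3)\mid v\perp\RM\,\}$ to $H_0^1(\hat K;\Sym)$ with
$\div W=v$.
\end{lemma}

\begin{proof}
On a bounded convex domain, the Bogovski\u\i\ operator $\mathcal B$ is linear,
is bounded from $L^2$ to $H_0^1$ and from $H_0^1$ to $H_0^2$, and satisfies
$\div\mathcal Bq=q$ when $q$ has mean zero \cite{CM}. Let $U$ be the matrix
field with rows $\mathcal Bv_i$, so that $\div U=v$. Since $v\perp\RM$,
\[
\int_{\hat K}(U_{ij}-U_{ji})=-\int_{\hat K}(v_ix_j-v_jx_i)=0 .
\]
Let $\phi_{ijl}\in H_0^2(\hat K)$ be the $l$th component of
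$\mathcal B(\skw U)_{ij}$. Then $\phi_{ijl}=-\phi_{jil}$ and
$\sum_l\partial_l\phi_{ijl}=(\skw U)_{ij}$. The field
\[
W_{ij}=(\sym U)_{ij}+\sum_l\partial_l(\phi_{ilj}+\phi_{jli})
\]
is symmetric and belongs to $H_0^1$. Its three terms contribute
$\div\sym U$, $\div\skw U$, and $0$ to $\div W$.
\end{proof}

\begin{theorem}\label{thm:bubble}
Let $K\in\T_h$ and $k\ge1$. There is a linear map $v\mapsto T$ from
$\{\,v\in\P_k(K;\R^3)\mid v\perp\RM\,\}$ to $\P_{k+1}(K;\Sym)$ such that
\[
\div T=v,\qquad Tn=0\text{ on }\partial K,\qquad
\|T\|_{0,K}\le Ch_K\|v\|_{0,K},
\]
with $C$ independent of $k$.
\end{theorem}

\begin{proof}
First let $K=\hat K$, with vertices $a_i$ and barycentric coordinates
$\lambda_i$. For $i<j$ put $t_{ij}=a_j-a_i$. The six matrices $t_{ij}t_{ij}'$
form a basis of $\Sym$, so the field of Lemma~\ref{lem:H10} may be written
$W=\sum w_{ij}t_{ij}t_{ij}'$, with $w_{ij}\in H_0^1(K)$ and
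$\|w_{ij}\|_{1,K}\le C\|v\|_{0,K}$. Define $q_{ij}\in\P_{k-1}(K)$ by
\begin{equation}\label{qij}
\int_K\lambda_i\lambda_jq_{ij}\,q=\int_Kw_{ij}\,q,\qquad q\in\P_{k-1}(K),
\end{equation}
and set $T=\sum\lambda_i\lambda_jq_{ij}t_{ij}t_{ij}'$. On each face either
$\lambda_i\lambda_j=0$ or $t_{ij}'n=0$, so $Tn=0$. By \eqref{qij}, $T-W$ is
orthogonal to $\P_{k-1}(K;\Sym)$. Hence
\[
\int_K(\div T-v)\cdot y=-\int_K(T-W):\eps(y)=0,\qquad y\in\P_k(K;\R^3),
\]
which shows that $\div T=v$. Taking $q=q_{ij}$ in \eqref{qij} and applying the
Cauchy--Schwarz inequality, we find
\[
\int_K(\lambda_i\lambda_jq_{ij})^2\le\int_K\lambda_i\lambda_jq_{ij}^2
\le\int_K\frac{w_{ij}^2}{\lambda_i\lambda_j}
\le\Bigl\|\frac{w_{ij}}{\lambda_i}\Bigr\|_{0,K}
\Bigl\|\frac{w_{ij}}{\lambda_j}\Bigr\|_{0,K}
\le C|w_{ij}|_{1,K}^2 .
\]
The last step is Hardy's inequality in the half-spaces $\lambda_i>0$ and
$\lambda_j>0$, applied to the zero extension of $w_{ij}$. No constant here
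involves $k$.

For a general $K$, the image of $\hat K$ under $x=B\hat x+b$, we put
$v(x)=B\hat v(\hat x)$ and $T(x)=B\hat T(\hat x)B'$. This transformation
preserves the equations $\div T=v$ and $Tn=0$. It also preserves orthogonality
to $\RM$, since $y(x)$ is a rigid motion exactly when $B'y(B\hat x+b)$ is one.
The bound acquires the factor $|B|^2|B^{-1}|\le Ch_K$.
\end{proof}

\section{Piecewise constant matrix fields around an edge}\label{sec:edge}

Fix an edge $e$ with unit tangent $s$, and orient the plane $e^\perp$. Let
$f_1,\dots,f_r$ be the faces containing $e$, in counterclockwise order, and
let $K_j$ be the tetrahedron between $f_j$ and $f_{j+1}$, with dihedral angle
$\theta_j$ at $e$. For an interior edge the indices are taken modulo $r$, and
$r\ge3$. For an edge in $\partial\Omega$ the tetrahedra are
$K_1,\dots,K_{r-1}$, and $f_1$ and $f_r$ lie in $\partial\Omega$. Let
$m_j\in e^\perp$ be the unit vector pointing from $e$ into $f_j$, and let
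$n_j$ be its counterclockwise rotation through a right angle. Then
\begin{equation}\label{frame}
n_{j+1}\cdot n_j=\cos\theta_j,\qquad
n_j\cdot m_{j+1}=-n_{j+1}\cdot m_j=\sin\theta_j .
\end{equation}

Let $\G_e$ be the space of piecewise constant symmetric matrix fields $G$ on
the star of $e$ for which $Gn_j$ is single-valued on each $f_j$. We always
understand $Gn_j$ to be evaluated on $f_j$, and we write $|G|$ for the largest
norm of a value of $G$. This space was studied in \cite{HMS}. We call $e$
\emph{even} if it is an interior edge and $r$ is even, and in that case we
define $\kappa\in\R^r$ by
\begin{equation}\label{kappa}
\kappa_j=(-1)^j(\cot\theta_{j-1}+\cot\theta_j)
=(-1)^j\frac{\sin(\theta_{j-1}+\theta_j)}{\sin\theta_{j-1}\sin\theta_j}.
\end{equation}
The next lemma records the facts about $\G_e$ that we need. Its first part
corresponds to the tangential-normal face bubbles of \cite{HZZZ}. The role of
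parity in the second part is familiar from planar problems; cf.~\cite{GS}.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item For each $i$ there is $G\in\G_e$ with $Gn_i=s$, $Gn_j=0$ for $j\ne i$,
and $|G|\le C$.
\item Let $\sigma\in\R^r$, and if $e$ is even assume that
$\kappa\cdot\sigma=0$. Then there is $G\in\G_e$ with $n_j'Gn_j=\sigma_j$ for
all $j$, and $|G|\le C|\sigma|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that vectors $g_1,\dots,g_r$ satisfy
\begin{equation}\label{compat}
n_{j+1}\cdot g_j=n_j\cdot g_{j+1}\qquad\text{for each }K_j .
\end{equation}
Working in the basis $n_j,n_{j+1},s$, we see that there is a unique symmetric
matrix $G_j$ with $G_jn_j=g_j$, $G_jn_{j+1}=g_{j+1}$, and $s'G_js=0$. Since
$\sin\theta_j\ge\sin\theta_*$, these matrices define $G\in\G_e$ with
$|G|\le C\max_j|g_j|$. Vectors parallel to $s$ satisfy \eqref{compat}, and this
proves the first part.

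For the second, take $g_j=\sigma_jn_j+\tau_jm_j$. By \eqref{frame}, condition
\eqref{compat} becomes
\[
\tau_j+\tau_{j+1}=b_j,\qquad b_j=(\sigma_j-\sigma_{j+1})\cot\theta_j .
\]
Once $\tau_1$ is chosen, the equations for $j<r$ determine
$\tau_2,\dots,\tau_r$. For a boundary edge there is no other equation, and we
take $\tau_1=0$. For an interior edge with $r$ odd, the last equation holds if
$2\tau_1=b_1-b_2+\dots+b_r$. For an even edge it holds with $\tau_1=0$, because
$\sum_j(-1)^jb_j=\kappa\cdot\sigma=0$. In each case $|\tau|\le C|\sigma|$.
\end{proof}

Thus one combination of the normal components may be out of reach at an even
edge. We shall not try to recover it on the star of that edge. It is enough to
know that what remains uncontrolled must change sign at least four times.

\begin{lemma}\label{lem:signs}
Let $w_1,\dots,w_r$ be weights with $c\le w_j\le C$. Suppose that
$\gamma\in\R^r$ and $\eta\ge0$ satisfy
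\begin{equation}\label{H1}
\Bigl|\sum_jw_j\gamma_j\,n_j'Gn_j\Bigr|\le\eta|G|,\qquad G\in\G_e,
\end{equation}
and, if $e$ is an interior edge,
\begin{equation}\label{H2}
\Bigl|\sum_j\gamma_jn_j\Bigr|\le\eta .
\end{equation}
There are constants $C_0$ and $\delta\in(0,1)$, depending only on the shape
constant and the bounds for the weights, with the following property. If
$M=\max_j|\gamma_j|>C_0\eta$, then $e$ is an interior edge, and there are four
consecutive indices at which the $\gamma_j$ alternate in sign and satisfy
$|\gamma_j|\ge\delta M$.
\end{lemma}

\begin{proof}
If $e$ is not even, we may take $\sigma_j=w_j\gamma_j$ in Lemma~\ref{lem:G},
and \eqref{H1} gives $M\le C\eta$. This case is therefore excluded if $C_0$ is
large.

Next let $e$ be an interior edge with $r=4$. The constant field
$G=\sym(m_2m_4')$ belongs to $\G_e$, and by \eqref{frame} the four numbers
$n_j'Gn_j$ are
\[
-\sin\theta_4\sin\theta_1,\quad 0,\quad -\sin\theta_2\sin\theta_3,\quad 0 .
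\]
Using this field, and then $\sym(m_1m_3')$, in \eqref{H1}, we obtain
\[
|\gamma_3+\alpha\gamma_1|+|\gamma_4+\beta\gamma_2|\le C\eta
\]
for certain numbers $0<\alpha,\beta\le C$. Then \eqref{H2} gives
\[
|\gamma_1(n_1-\alpha n_3)+\gamma_2(n_2-\beta n_4)|\le C\eta .
\]
The two vectors in parentheses are bounded, and their determinant in $e^\perp$
is
\[
\sin\theta_1+\alpha\sin\theta_2+\alpha\beta\sin\theta_3+\beta\sin\theta_4
\ge\sin\theta_* .
\]
Hence $M\le C\eta$, and this case is excluded too. Observe that the bound is
unaffected when opposite faces are coplanar, or nearly so.

There remains an even edge with $r\ge6$. Call an index $j$ \emph{wide} if
$\theta_{j-1}+\theta_j>\pi-\theta_*$. Two distinct wide indices must be
neighbors. Otherwise they would involve four different angles with sum greater
than $2\pi-2\theta_*$, while the remaining angles have sum at least
$2\theta_*$. So all wide indices lie in one pair of neighbors, and there are
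four consecutive indices none of which is wide. At these,
$\theta_{j-1}+\theta_j\in[\theta_*,\pi-\theta_*]$, and \eqref{kappa} gives
\begin{equation}\label{good}
(-1)^j\kappa_j\ge\sin\theta_* .
\end{equation}
Write $w_j\gamma_j=t\kappa_j+\sigma_j$ with $t\in\R$ and $\kappa\cdot\sigma=0$.
By Lemma~\ref{lem:G} and \eqref{H1},
$|\sigma|^2=\sum_jw_j\gamma_j\sigma_j\le C\eta|\sigma|$, so $|\sigma|\le C\eta$.
Since $|\kappa|\le C$, it follows that $M\le C(|t|+\eta)$. If $M>C_0\eta$ with
$C_0$ large enough, then $|t|\ge cM$, and at the four indices in \eqref{good}
we have $|t\kappa_j|\ge2|\sigma_j|$. There $\gamma_j$ has the sign of
$(-1)^jt$, and $|\gamma_j|\ge|t\kappa_j|/(2w_j)\ge\delta M$ for a suitable
$\delta$.
\end{proof}

\section{The jumps of piecewise rigid motions}\label{sec:jumps}

We now show that the sign changes in Lemma~\ref{lem:signs} cannot be arranged
consistently on the edges which meet at a vertex. The obstruction is the
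combinatorial lemma in Cauchy's proof of the rigidity of convex polyhedra
\cite{AZ}. We include the usual proof. To avoid confusion with the mesh, we
speak of the nodes and arcs of a graph.

\begin{lemma}[Cauchy]\label{lem:cauchy}
Let a finite simple graph, with at least one arc and no isolated node, be
embedded in the two-dimensional sphere, and give each arc a sign. Then around
some node the signs, read cyclically, change fewer than four times.
\end{lemma}

\begin{proof}
Suppose not, and consider one connected component, with $N_0$ nodes, $N_1$
arcs, and $N_2$ regions. Each region is bounded by a closed walk of length
$l\ge3$. The number of sign changes along this walk is even and at most $l$,
and hence at most $2l-4$. Counting the sign changes by nodes and by regions,
and using Euler's formula, we get $4N_0\le4N_1-4N_2=4N_0-8$, which is absurd.
\end{proof}

For an edge $e$ with endpoints $a$ and $b$, define the piecewise cubic function
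\[
\psi_{a,e}=\lambda_a\lambda_b(3\lambda_a-1).
\]
It is continuous, is supported in the star of $e$, and vanishes on each face
which does not contain $e$. Consequently $\psi_{a,e}G$, extended by zero,
belongs to $H(\div,\Omega;\Sym)$ for every $G\in\G_e$. If $f$ contains $e$,
then \eqref{monomial} shows that $\int_f\psi_{a,e}\lambda_a=|f|/60$, and that
$\psi_{a,e}$ is orthogonal on $f$ to the other two barycentric coordinates.
That is,
\begin{equation}\label{dual}
\int_f\psi_{a,e}\,q=\frac{|f|}{60}\,q(a),\qquad q\in\P_1(f).
\end{equation}
By \eqref{parts} we therefore have
\begin{equation}\label{test}
(\div(\psi_{a,e}G),v)=\frac1{60}\sum_{f\supset e}|f|\,Gn_f\cdot[v]_f(a),
\qquad v\in\RM_h .
\end{equation}
The reason for this choice of $\psi_{a,e}$ is that both edges of $f$ at $a$
test the jump at the same point. In the next lemma $\ell_a$ is the diameter of
the star of $a$.

\begin{lemma}\label{lem:vertex}
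Let $a$ be a vertex of the mesh, $v\in\RM_h$, and $\eta\ge0$. Suppose that
\[
|(\div(\psi_{a,e}G),v)|\le\eta\,\ell_a^2\,|G|
\]
for all edges $e$ containing $a$ and all $G\in\G_e$. Then
$|[v]_f(a)|\le C\eta$ for all faces $f$ containing $a$.
\end{lemma}

\begin{proof}
All edges and faces in this proof contain $a$. Put $w_f=|f|/(60\ell_a^2)$, so
that $c\le w_f\le C$, and put $\gamma_f=n_f\cdot[v]_f(a)$. Reversing $n_f$
changes the sign of both factors, so $\gamma_f$ depends only on $f$.

By \eqref{test} and the first part of Lemma~\ref{lem:G}, the component of
$[v]_f(a)$ along either edge of $f$ is at most $C\eta$ in size. The angle
between these two edges lies in $[\theta_*,\pi-\theta_*]$, and so
\begin{equation}\label{tangential}
|[v]_f(a)-\gamma_fn_f|\le C\eta .
\end{equation}
Fix an edge $e$ and orient the faces containing it by the normals $n_j$ of
Section~\ref{sec:edge}. If $e$ is an interior edge, the sum
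$\sum_j[v]_{f_j}(a)$ telescopes to zero. Together with \eqref{test} and
\eqref{tangential}, this shows that the numbers $\gamma_{f_j}$ satisfy the
hypotheses \eqref{H1} and \eqref{H2}, with $\eta$ replaced by some
$\eta_1=C\eta$. We use the same $\eta_1$ for all the edges.

Let $N$ be the number of faces and $M=\max_f|\gamma_f|$. We claim that
\begin{equation}\label{claim}
\delta^NM\le C_0\eta_1 .
\end{equation}
Since $N\le C$, this and \eqref{tangential} will prove the lemma. Suppose that
\eqref{claim} fails. The $N$ intervals $[\delta^{l+1}M,\delta^lM)$,
$0\le l<N$, are disjoint, and at most $N-1$ of the numbers $|\gamma_f|$ are
less than $M$. So we may fix an $l$ for which the interval contains none of
them. Call $f$ \emph{marked} if $|\gamma_f|\ge\delta^lM$ or, equivalently, if
$|\gamma_f|\ge\delta^{l+1}M$. At least one face is marked.

If $e$ is an edge of a marked face, then
$\max_{f\supset e}|\gamma_f|\ge\delta^lM>C_0\eta_1$. By Lemma~\ref{lem:signs},
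there are four consecutive faces around $e$ on which $\gamma_f$ alternates in
sign and $|\gamma_f|\ge\delta^{l+1}M$. These four faces are marked.

Now intersect the marked faces with a small sphere centered at $a$. Each gives
an arc, whose endpoints lie on its two edges. Two edges lie in at most one
common face, so the result is a simple graph embedded in the sphere. Give the
arc coming from $f$ the sign of $\gamma_f$. We have just seen that there are at
least four sign changes around every node. This contradicts
Lemma~\ref{lem:cauchy}, and proves \eqref{claim}.
\end{proof}

The operator $E_f$ now follows by duality.

\begin{theorem}\label{thm:lift}
For each face $f$ there is a linear operator $E_f$ from $L^2(f;\R^3)$ to the
piecewise cubic fields in $H(\div,\Omega;\Sym)$ supported in $\omega_f$, which
satisfies \eqref{E}.
\end{theorem}

\begin{proof}
Let $X$ be the span of the fields $\psi_{a,e}G$, where $a$ is a vertex of $f$,
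$e$ is any edge containing $a$, and $G\in\G_e$. Define $J:\RM_h\to X$ by
\[
(Jv,T)=(\div T,v),\qquad T\in X .
\]
Since $\|\psi_{a,e}G\|_0\le Ch_f^{3/2}|G|$, the hypothesis of
Lemma~\ref{lem:vertex} holds at each vertex of $f$ with
$\eta=Ch_f^{-1/2}\|Jv\|_0$. The jump $[v]_f$ is linear, and so
\[
\|[v]_f\|_{0,f}\le Ch_f^{1/2}\|Jv\|_0 .
\]
For $g\in L^2(f;\R^3)$, the map $Jv\mapsto\int_fg\cdot[v]_f$ is therefore a
well-defined functional on the range of $J$, of norm at most
$Ch_f^{1/2}\|g\|_{0,f}$. Let $U$ be the element of that range which represents
it. Then $U$ depends linearly on $g$, $\|U\|_0\le Ch_f^{1/2}\|g\|_{0,f}$, and
\[
(\div U,v)=(Jv,U)=\int_fg\cdot[v]_f,\qquad v\in\RM_h .
\]
Set $E_fg=U-D_h^2(I-\Pi_h^\RM)\div U$. This field is piecewise cubic and
supported in $\omega_f$, and its divergence is $\Pi_h^\RM\div U$. By \eqref{D}
and the inverse inequality for cubics, $\|E_fg\|_0\le C\|U\|_0$.
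\end{proof}

This completes the proofs of Theorems~\ref{thm:cubic} and~\ref{thm:main}.

\section{A lower bound for quadratic stresses}\label{sec:quadratic}

For $k=1$ the stress converges with order three, a rate which quadratics might
be expected to achieve. We show that they do not. A similar loss of order is
known for smooth splines on the three-direction mesh in the plane \cite{BJ}.

Divide $\Omega=(0,1)^3$ into cubes of side $h$, and each cube into the six
tetrahedra which share its diagonal in the direction $(1,1,1)$. This is the
Freudenthal triangulation. (In this section $h$ is the side of the cubes.)
Let $e_1,e_2,e_3$ be the coordinate vectors. The vertices $a_i$ of each
tetrahedron can be indexed modulo $4$ so that the differences $a_{i+1}-a_i$
are, in some order,
\[
he_1,\quad he_2,\quad he_3,\quad -h(e_1+e_2+e_3).
\]
This indexing is unique up to a cyclic shift. Let $\lambda_i$ be the
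barycentric coordinates, regarded as affine functions on $\R^3$, and let $f_i$
be the face opposite $a_i$, with outward normal $n_i$. The neighbor across
$f_i$ is obtained by interchanging two consecutive differences, that is, by
replacing $a_i$ with $a_{i-1}+a_{i+1}-a_i$. Its barycentric coordinates are
\begin{equation}\label{pivot}
\tilde\lambda_i=-\lambda_i,\qquad
\tilde\lambda_{i\pm1}=\lambda_{i\pm1}+\lambda_i,\qquad
\tilde\lambda_{i+2}=\lambda_{i+2}.
\end{equation}
Define a vector field $z$ on each tetrahedron by
\[
z=h\sum_i(\lambda_i\grad\lambda_{i+1}-\lambda_{i+1}\grad\lambda_i)
=h\sum_i(\lambda_{i-1}-\lambda_{i+1})\grad\lambda_i .
\]
The gradient of $z$ is skew on each tetrahedron, so $z\in\RM_h$. The next lemma
shows that conforming quadratic stresses do not detect its interior jumps.

\begin{lemma}\label{lem:mode}
For each face $f$ there is a linear functional $\mu_f$ on $\P_2(f;\R^3)$, with
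$|\mu_f(g)|\le Ch^2\max_f|g|$, such that for every tetrahedron $K$
\begin{equation}\label{flux}
\int_K\div T\cdot z=\sum_i\mu_{f_i}(Tn_i),\qquad T\in\P_2(K;\Sym).
\end{equation}
\end{lemma}

\begin{proof}
Fix $K$. On $f_i$ we have
$z=z_i+h(\lambda_{i-1}-\lambda_{i+1})\grad\lambda_i$, where
\[
z_i=h(\lambda_{i+1}-\lambda_{i-1})\grad\lambda_{i+2}
-h\lambda_{i+2}\grad(\lambda_{i+1}-\lambda_{i-1}).
\]
For a function $q$ on the edge from $a_j$ to $a_{j+1}$ put
\[
\rho_j(q)=\frac1{60}\Bigl[3q(a_j)+4q\Bigl(\frac{a_j+a_{j+1}}2\Bigr)
+3q(a_{j+1})\Bigr].
\]
Then
\begin{equation}\label{quadrature}
\frac1{|f_i|}\int_{f_i}(\lambda_{i-1}-\lambda_{i+1})q
=\rho_{i+2}(q)-\rho_{i+1}(q),\qquad q\in\P_2(f_i).
\end{equation}
Indeed, for $i=0$ and
$q=\lambda_3^2,\ \lambda_2\lambda_3,\ \lambda_2^2,\ \lambda_1\lambda_3,\
\lambda_1\lambda_2,\ \lambda_1^2$, formula \eqref{monomial} shows that both
sides equal $1/60$ times $4,\,1,\,0,\,0,\,-1,\,-4$, respectively. Define
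\begin{multline*}
\mu_{f_i}(g)=\int_{f_i}g\cdot z_i
+h|f_i|\,\rho_{i+2}(g)\cdot\grad(\lambda_i+2\lambda_{i+1})\\
-h|f_i|\,\rho_{i+1}(g)\cdot\grad(\lambda_i+2\lambda_{i-1}).
\end{multline*}
The functions $\lambda_{i+2}$, $\lambda_{i+1}-\lambda_{i-1}$, and
$\lambda_i+2\lambda_{i\pm1}$ are unchanged by \eqref{pivot}. Hence the two
tetrahedra at an interior face define the same functional. The bound for
$\mu_f$ is clear.

Since $z$ is rigid on $K$, the left side of \eqref{flux} is
$\sum_i\int_{f_i}Tn_i\cdot z$. Put
$T^{i,j}=(\grad\lambda_i)'T\grad\lambda_j$, and recall that
$|f_i|n_i=-3|K|\grad\lambda_i$. By \eqref{quadrature}, the right side of
\eqref{flux} minus the left side equals
\[
-6h|K|\sum_i\bigl[\rho_{i+2}(T^{i+1,i})-\rho_{i+1}(T^{i-1,i})\bigr]
=-6h|K|\sum_i\rho_{i+2}(T^{i+1,i}-T^{i,i+1}).
\]
This vanishes because $T$ is symmetric.
\end{proof}

Cubic stresses do detect $z$, and we need one explicit instance. Let $Q$ be a
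cube of the mesh, with scaled coordinates $y\in[0,1]^3$, and let
$\phi(t)=t(t-\frac12)(t-1)$, with derivative $\dot\phi(t)=3t^2-3t+\frac12$.
On each tetrahedron of $Q$, write $\xi_1\ge\xi_2\ge\xi_3$ for the coordinates
$y_j$ in decreasing order. The barycentric coordinates are $1-\xi_1$,
$\xi_1-\xi_2$, $\xi_2-\xi_3$, and $\xi_3$. So the components of $z$ along the
axes of $\xi_1,\xi_2,\xi_3$ are
\[
1-2\xi_2,\qquad 2\xi_1-2\xi_3-1,\qquad 2\xi_2-1 .
\]
The coordinate $y_1$ takes each of the three positions in two of the six
tetrahedra. The middle component has mean zero on the rectangle
$t\le\xi_1\le1$, $0\le\xi_3\le t$. Hence
\[
\int_{y_1=t}z\cdot e_1\,dy_2\,dy_3
=2\int_0^t\xi(1-2\xi)\,d\xi+2\int_t^1(1-\xi)(2\xi-1)\,d\xi
=-\frac23\dot\phi(t).
\]
Since $\int_0^1\dot\phi^2=1/20$, we obtain
\begin{equation}\label{cell}
\int_Q\dot\phi(y_1)\,z\cdot e_1\,dx=-\frac{h^3}{30}.
\end{equation}

\begin{theorem}\label{thm:quadratic}
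Let $u\in C_0^\infty(\Omega;\R^3)$ equal $x_1^4e_1/4$ on
$\Omega_0=(\frac14,\frac34)^3$, and let $S=\eps(u)$. There is $c>0$ such that,
on all sufficiently fine Freudenthal triangulations, every piecewise quadratic
$T\in H(\div,\Omega;\Sym)$ with
\begin{equation}\label{balance}
(\div(S-T),v)=0,\qquad v\in\RM_h,
\end{equation}
satisfies $\|S-T\|_0\ge ch^2$. In particular, if $A$ is the identity,
$F=\div S$, $\Sigma_h$ is any space of conforming piecewise quadratics, and
$V_h\supset\RM_h$, then every solution of \eqref{system} satisfies
$\|S-S_h\|_0\ge ch^2$.
\end{theorem}

\begin{proof}
Fix $\chi\in C_0^\infty(\Omega_0)$ with integral $1$, and let $\chi_h$ be equal
on each cube to the value of $\chi$ at its center. For small $h$ the function
$\chi_h$ is supported in cubes contained in $\Omega_0$, its integral is at least
$1/2$, and its jumps are at most $Ch$. Put $v=\chi_hz\in\RM_h$. Let $I_hS$ be
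the quadratic Lagrange interpolant of $S$, and put $U=T-I_hS$.

The field $U$ is piecewise quadratic with single-valued normal traces. By
Lemma~\ref{lem:mode} and the equivalence of norms on quadratics,
\[
|(\div U,v)|=\Bigl|\sum_f[\chi_h]_f\,\mu_f(Un_f)\Bigr|
\le C\sum_Kh^3\max_K|U|\le C\|U\|_{L^1}\le C\|U\|_0 .
\]
On a cube contained in $\Omega_0$ we have $S=x_1^3e_1e_1'$, and all the Lagrange
nodes have $y_1\in\{0,\frac12,1\}$. Therefore $S-I_hS=h^3\phi(y_1)e_1e_1'$ on
this cube. From \eqref{balance} and \eqref{cell},
\[
(\div U,v)=(\div(S-I_hS),v)=-\frac{h^2}{30}\int_\Omega\chi_h .
\]
Hence $\|U\|_0\ge ch^2$. Since $\|S-I_hS\|_0=O(h^3)$, the theorem follows.
\end{proof}

For $k\ge2$, piecewise polynomials of degree less than $k+1$ cannot approximate
a general smooth stress to order $k+2$. Together with Theorems~\ref{thm:main}
and~\ref{thm:quadratic}, this shows that for every $k\ge1$ the least stress
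degree for which \eqref{rates} can hold on all shape regular families of
tetrahedral meshes is exactly $\max(k+1,3)$.

\section{Higher dimensions}

Cauchy's lemma concerns a two-dimensional sphere, but in any dimension such a
sphere surrounds each simplex of codimension three. This allows us to lower the
degree $d+1$ of \cite{Hu,HZlow} by one in all dimensions $d\ge3$.

\begin{theorem}
Let $\Omega\subset\R^d$, $d\ge3$, be a bounded Lipschitz polytope with a
conforming simplicial mesh, and let $\Sym$ denote the symmetric $d\times d$
matrices. Then Theorem~\ref{thm:main} holds with $p=\max(k+1,d)$ in
\eqref{Sigma}, and with constants which depend also on $d$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:abstract} and Section~\ref{sec:bubble} carry over word for word.
So do Sections~\ref{sec:cubic} and~\ref{sec:higher}, once we have operators
$E_f$ which satisfy \eqref{E} and produce fields of degree $d$. Let $f$ now
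denote a simplex of dimension $d-1$ and $e$ a simplex of dimension $d-2$. Then
$e^\perp$ is still a plane. Section~\ref{sec:edge} applies with $s$ any unit
vector parallel to $e$, if in the proof of Lemma~\ref{lem:G} we require
$s'G_js=0$ for all such $s$.

For a vertex $a$ of $e$, set
$\psi_{a,e}=(d\,\lambda_a-1)\prod_b\lambda_b$, the product being over the
vertices $b$ of $e$. This function has degree $d$. The formula
$\int_f\lambda^\alpha=(d-1)!\,\alpha!\,|f|/(|\alpha|+d-1)!$ gives \eqref{dual}
and \eqref{test}, with $(d-1)!/(2d-1)!$ in place of $1/60$.

In Lemma~\ref{lem:vertex} replace $\ell_a^2$ by $\ell_a^{d-1}$. To bound
$[v]_{f_0}(a)$ for a given $f_0$, choose a simplex $g$ of dimension $d-3$ with
$a\in g\subset f_0$, and use in the proof only those $e$ and $f$ which contain
$g$. Each such $f$ contains exactly two such $e$. Their tangent spaces span that
of $f$, at an angle controlled by the shape constant, so \eqref{tangential}
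holds. For the sphere we take a small one centered at the barycenter of $g$, in
the three-dimensional space normal to $g$. It meets each $f$ in an arc joining
the points where it meets the two corresponding $e$, and the rest of the proof
is unchanged.

Finally, in the proof of Theorem~\ref{thm:lift} we have
$\eta=Ch_f^{1-d/2}\|Jv\|_0$, which again yields
$\|[v]_f\|_{0,f}\le Ch_f^{1/2}\|Jv\|_0$. Using $D_h^{d-1}$ in place of $D_h^2$,
we obtain the required operator $E_f$.
\end{proof}

We do not know whether the degree $d$ is the least possible when $d\ge4$.

\end{document}
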